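\documentclass[leqno,12pt]{amsart}
\usepackage{geometry, amsmath, amssymb, amsthm}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Es}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\numberwithin{equation}{section}

\begin{document}

\title[Stein surfaces with a common branch set]{Prescribing the Stein surfaces that are simple branched covers along one braided surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each $N\geq 2$, Oba found $N$ diffeomorphic compact Stein surfaces with non-homotopic Stein structures that are simple covers of $D^4$, of degree $3N-1$, branched along one positive braided surface. We determine all families with a common branch set in degrees at least four. Compact Stein surfaces $X_1,\dots,X_N$ are simple covers of degrees $d_1,\dots,d_N\geq 4$ along one positive braided surface if and only if $d_j-\chi(X_j)$ does not depend on $j$. The branch surface can have any topological type with this Euler characteristic, and it can be chosen to have no other simple cover of degree at least five. The bounds four and five are both sharp. Oba's phenomenon nevertheless occurs for every $N$ in degree three, the least possible degree. We also show that any finitely many closed contact $3$-manifolds are simple covers, of any prescribed degrees at least four, branched along one transverse knot in $(S^3,\xi_{std})$.
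\end{abstract}

\maketitle

\section{Introduction.}

By the work of Loi and Piergallini \cite{LP}, every compact Stein surface is a simple branched cover of $D^4\approx D^2_1\times D^2_2$ along a \textit{positive braided surface}. Conversely, such a covering followed by the projection to $D^2_1$ is a positive allowable Lefschetz fibration, and this fibration gives the cover a Stein structure (see also \cite{AO}). We call it the Stein structure \textit{associated} to the covering.

Oba \cite{Ob} asked whether the branch surface, the degree and the diffeomorphism type of the cover determine this structure, and showed that they do not. For each $N\geq 2$ he constructed a positive braided surface with $N$ simple covers of degree $3N-1$, all diffeomorphic to the disk bundle $E(-2N)$ over $S^2$ of Euler number $-2N$, whose Stein structures have different first Chern classes. The degree grows with $N$, and the examples are special: he remarks that he knows no systematic construction.

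In this paper we ask which Stein surfaces can share a branch set. A simple cover $X$ of degree $d$ branched along $S$ satisfies
\begin{equation}\label{eq: euler}
\chi(X)=d-\chi(S).
\end{equation}
From degree four on, this turns out to be the only restriction.

\begin{theorem}\label{thm: main}
Let $(X_1,J_1),\dots,(X_N,J_N)$, $N\geq1$, be compact Stein surfaces, not necessarily distinct, and let $d_1,\dots,d_N\geq 4$ be integers. Let $F$ be a nonempty compact orientable surface without closed components. The following are equivalent:
\begin{enumerate}
\item[(a)] $\chi(X_j)=d_j-\chi(F)$ for every $j$;
\item[(b)] there are a positive braided surface $S$ diffeomorphic to $F$ and mutually non-isomorphic simple coverings $p_j:X_j\to D^4$ branched along $S$, such that $p_j$ has degree $d_j$ and its associated Stein structure is Stein homotopic to $J_j$.
\end{enumerate}
When they hold, $S$ can be chosen with the following further properties.
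\begin{enumerate}
\item Every simple covering of degree at least $5$ branched along $S$ is isomorphic to one of the $p_j$.
\item If $\chi(F)\leq 1$ and all $d_j\geq 5$, then no simple covering of degree $3$ or $4$ is branched along $S$.
\end{enumerate}
\end{theorem}

Thus, for any fixed $d\geq4$, finitely many compact Stein surfaces are $d$-fold simple covers along a common positive braided surface exactly when their Euler characteristics agree. This applies to Oba's disk bundles, and equally to any finite family of homeomorphic or of contractible Stein surfaces. If the degrees may differ, then every finite family has a common branch set: let $F$ be a union of sufficiently many disks.

Oba compared his theorem with Chisini's conjecture, by which a generic covering of $\mathbb{CP}^2$ of degree at least $5$ should be determined by its branch curve (see \cite{Ku}). Positive braided surfaces are isotopic to pieces of complex curves \cite{Ru2}. Theorem \ref{thm: main} shows that over $D^4$, in the same range of degrees, the \textit{complete list} of simple covers is arbitrary, subject only to (\ref{eq: euler}). For example, give $E(-2N)\,\natural\,(d-3)E(-2)$ the $N$ Stein structures obtained from those of Oba by boundary sum. Their Chern classes have different divisibilities. So for all $d\geq5$ and $N\geq 2$ there is a positive braided \textit{disk} with exactly $N$ simple covers of degree greater than two. They all have degree $d$ and are diffeomorphic, and no two are Stein deformation equivalent.

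The numerical bounds in Theorem \ref{thm: main} cannot be improved. The \textit{resolvent} of a simple covering of degree $4$ is the simple covering of degree $3$ obtained by composing its monodromy with $\Es_4\to\Es_3$.

\begin{proposition}\label{prop: sharp}
Let $p:X\to D^4$ be a simple covering of degree $d$ branched along a positive braided surface $S$. We count simple coverings branched along $S$ up to isomorphism.
\begin{enumerate}
\item If $d=3$ and $r=\dim H_1(X;\F_3)$, there are exactly $(3^{r+1}-1)/2$ of degree $3$.
\item If $d=4$ and $r=\dim H_1(X;\F_2)$, there are exactly $2^{r+1}-1$ of degree $4$ with the same resolvent as $p$.
\end{enumerate}
\end{proposition}

By the first part, Theorem \ref{thm: main} is false in degree three. For instance, Oba's disk bundles are simply connected, so no two of them are $3$-fold simple covers along the same positive braided surface. By the second part, $5$ cannot be replaced by $4$ in property (1). The hypotheses in property (2) are also necessary (Remark \ref{rem: necessary}). We do not classify the families that occur in degree three, but we do prove Oba's theorem in that degree. No lower degree is possible, since a double cover is determined by its branch set.

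\begin{theorem}\label{thm: three}
For every $N\geq2$ there is a positive braided surface with $N$ simple covers of degree $3$ such that
\begin{enumerate}
\item all of them are diffeomorphic to $E(-2N)\,\natural\,(2N-3)(S^1\times D^3)$;
\item no diffeomorphism between two of them matches the first Chern classes of the associated Stein structures, and no two of their boundaries are contactomorphic.
\end{enumerate}
\end{theorem}

Oba also deduced that $N$ tight contact structures on $L(2N,1)$ come from simple coverings of degree $3N-1$ along one transverse link. Our method gives the following, with no condition on the contact manifolds.

\begin{corollary}\label{cor: transverse}
Let $(M_1,\xi_1),\dots,(M_N,\xi_N)$ be closed connected contact $3$-manifolds and let $d_1,\dots,d_N\geq4$. There are a transverse knot $K$ in $(S^3,\xi_{std})$ and mutually non-isomorphic simple coverings $M_j\to S^3$ of degree $d_j$, branched along $K$, whose associated contact structures are isotopic to $\xi_j$.
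\end{corollary}

Common branch sets also appear in the work on universal ribbon surfaces \cite{PZ} and on universal transverse links and knots \cite{CE, RV}. There the coverings are not required to be simple and their degrees are not prescribed. A fixed branch set has only finitely many simple covers, so finite families are the natural object here. Mori \cite{Mo} studies the complementary situation of one covering of the disk and different factorizations of a braid.

We use the covering moves of Montesinos and Piergallini (see \cite{Pi, BP} and, for braided surfaces, \cite{APZ}). They change the branch set without changing a given cover. The new point is that a move which is invisible in one cover can be made to act nontrivially in the others. This allows us to adjust the vanishing cycles of the $N$ covers independently. Keeping a supply of branch points of every color is an idea from the Conway--Parker theorem (see \cite{FV}), and Hall's lemma is used to make covers independent much as in \cite{DT}. Proposition \ref{prop: sharp} is a version for $D^4$ of familiar facts on the homology of dihedral covers \cite{He, CM} and on the tetragonal construction \cite{Do}.

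Section 2 fixes notation and states the known results that we use. Section 3 develops the moves and then proves the statements above in order.

Everything is smooth. Stein surfaces and covers are connected, while branch sets need not be. ``Branched along $S$'' means that the branch set is all of $S$.

\section{Preliminaries.}

\subsection{Mapping class groups and colorings.}\label{section: mcg}

Let $D_m$ be the rectangle $[\frac12,m+\frac12]\times[-1,1]$ with marked points $P_k=(k,0)$, $1\leq k\leq m$. Its mapping class group is the braid group $B_m$. We use the bottom edge as the base point of $\pi=\pi_1(D_m-\{P_1,\dots,P_m\})$.

A \textit{tail} is an embedded path from the bottom edge to a marked point whose interior avoids the boundary and the marked points. A tail $\gamma$ determines a meridian $\mu_\gamma\in\pi$. The meridians $x_1,\dots,x_m$ of the vertical tails form a free basis. An \textit{arc} is an embedded path in the interior joining two distinct marked points and avoiding the others. We write $\tau_a$ for the right-handed half-twist along an arc $a$, and $t_c$ for the right-handed Dehn twist along a curve $c$.

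\begin{definition}
A \textit{coloring} of $D_m$ is a surjection $\rho:\pi\to G$ onto a finite group such that all $\rho(x_k)$ lie in one conjugacy class $C$ of involutions. The \textit{color} of $P_k$ is $\rho(x_k)$. The coloring is \textit{simple of degree $d$} if $G=\Es_d$ and $C$ is the set $T_d$ of transpositions.
\end{definition}

Let $a$ be an oriented arc. Join the bottom edge to an interior point of $a$ and continue along $a$ to either end. This gives meridians of the initial and the terminal point, with images $g,g'\in C$. Up to simultaneous conjugation the pair $(g,g')$ depends only on $a$. We call its class $[g,g']$ the \textit{color} of $a$.

A simple coloring $\rho$ defines a simple branched covering $\Sigma\to D_m$. The \textit{type} of $a$ is the order of $gg'$. It is $1$, $2$ or $3$ according as the transpositions are equal, disjoint, or have one letter in common. A braid $\beta$ is \textit{liftable} if $\rho\circ\beta_*=\rho$. It then has a unique lift fixing $\del\Sigma$ pointwise, and lifting is a homomorphism to the mapping class group of $\Sigma$.

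\begin{lemma}[cf.\ \cite{BE, MM}]\label{lemma: types}
If $a$ has type $1$, its preimage contains a unique simple closed curve $c(a)$, and $\tau_a$ lifts to $t_{c(a)}$. If $a$ has type $k\in\{2,3\}$, then $\tau_a^k$ lifts to the trivial mapping class. If $a$ has type $1$ and $\beta$ lifts to $H$, then $\beta(a)$ has type $1$ and $c(\beta(a))=H(c(a))$.
\end{lemma}

Indeed, the preimage of a regular neighborhood of $a$ consists of disks, together with one annulus in the case of type $1$, and the lifts in question are supported there. We consider curves up to isotopy. For colorings $\rho_j$ we write $\Sigma_j$ and $c_j(a)$.

\subsection{Braided surfaces.}\label{section: braided}

A \textit{braided surface} of degree $m$ is a properly embedded surface $S\subset D_1^2\times D^2_2$ on which the first projection is a simple branched covering of degree $m$. It is \textit{positive} if its braid monodromy has the form $(\tau_{a_1},\dots,\tau_{a_n})$. Each sequence $A=(a_1,\dots,a_n)$ of arcs in $D_m$ defines such a surface $S(A)$. We need two standard facts (see \cite{Ru1} and \cite[Sections 2.2 and 3]{Ob}).

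First, $S(A)$ consists of $m$ disks and $n$ bands. More exactly, it is the thickening of the ribbon graph with vertices $P_1,\dots,P_m$ and edges $a_1,\dots,a_n$, in which the edges at each vertex are cyclically ordered by their indices. In particular $\chi(S(A))=m-n$.

Second, $\pi_1(D^4-S(A))$ is the quotient of $\pi$ by the $n$ relations that identify the two meridians of each $a_i$. Hence isomorphism classes of simple coverings of $D^4$ branched along $S(A)$ correspond to conjugacy classes of simple colorings for which every $a_i$ has type $1$.

\subsection{Lefschetz fibrations and simple branched coverings.}\label{section: LF}

We record a positive allowable Lefschetz fibration over the disk (a \textit{PALF}) as $(\Sigma;c_1,\dots,c_n)$. Here $\Sigma$ is the fiber, a connected surface with boundary, and the $c_i$ are the homologically nontrivial vanishing cycles. The total space is obtained from $\Sigma\times D^2$ by attaching Weinstein $2$-handles along the $c_i$. This gives it a Stein structure, well defined up to Stein homotopy \cite{AO, GP, LVW}. To \textit{stabilize} a PALF is to attach an oriented $1$-handle to $\Sigma$ and to append a vanishing cycle which runs over it exactly once.

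\begin{theorem}[{\cite{LP, AO}; in this form \cite[Section 1.2]{GP}}]\label{thm: GP}
Every compact Stein surface is deformation equivalent to the total space of a PALF. Stabilization does not change the deformation class of the total space.
\end{theorem}

\begin{theorem}[{\cite[Propositions 1 and 2 and their proofs]{LP}}]\label{thm: LP}
\hfill
\begin{enumerate}
\item If all arcs of $A=(a_1,\dots,a_n)$ have type $1$ for a simple coloring, then the corresponding covering of $D^4$, composed with the first projection, is the PALF $(\Sigma;c(a_1),\dots,c(a_n))$.
\item Let $\Sigma$ have positive genus and connected boundary. There is a simple coloring of degree $3$ with cover $\Sigma$ such that every nonseparating curve is $c(a)$ for some arc $a$ of type $1$.
\end{enumerate}
\end{theorem}

Part (2) then holds in every degree $d\geq3$. To see this, add marked points of colors $(3\ 4),\dots,(d-1\ d)$. Each of them changes $\Sigma$ only by a boundary sum with a disk.

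\subsection{Supporting open book decompositions.}\label{section: OB}

By Giroux \cite{Gi}, every closed connected contact $3$-manifold is supported by an open book $(\Sigma,\varphi)$, and positive stabilization preserves the supported contact structure. So we may take $\Sigma$ to have positive genus and connected boundary. Then $\varphi$ is a product of Dehn twists along nonseparating curves and their inverses.

The closure of a braid $\beta$ is a transverse link in $(S^3,\xi_{std})$. If $\beta$ is liftable for a simple coloring, with lift $H$, then the coloring defines a simple cover of $S^3$ branched along this link. The cover has the open book $(\Sigma,H)$. As in \cite{Ob}, the \textit{associated} contact structure is the one that this open book supports.

\section{Main Results.}\label{section: main}

We start with an operation that supplies new marked points. Regard $D_m$ as a subset of $D_{m'}$ for $m<m'$. Let $\gamma$ be a tail in $D_m$ ending at $v$, and let $Q$ be a marked point of $D_{m'}$ outside $D_m$. We denote by $\gamma^Q$ the arc which starts at $v$, follows $\gamma$ backwards, runs to the right just above the bottom edge, and rises vertically to $Q$. Its color is $[\rho(\mu_\gamma),\rho(x_Q)]$, where $x_Q$ is the vertical meridian of $Q$.

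Given a coloring $\rho$ of $D_m$ and a tail $\gamma$, extend $\rho$ to $D_{m+1}$ by
\[
\rho(x_{m+1})=\rho(\mu_\gamma).
\]
We call this \textit{stabilizing along $\gamma$}, and we call $s=\gamma^{P_{m+1}}$ the \textit{stabilizing arc}. A \textit{stabilization} is a finite sequence of such steps. It changes neither $G$ nor $C$. Arcs of the smaller disk keep their colors. Liftable braids stay liftable, and their lifts are extended by the identity.

\begin{lemma}\label{lemma: hopf}
If $\rho$ is simple, the stabilizing arc $s$ has type $1$. The new cover is $\Sigma$ with one $1$-handle attached, and $c(s)$ runs over this handle exactly once.
\end{lemma}

\begin{proof}
The two meridians of $s$ have the same image by construction. Over $D_{m+1}-D_m$ there lie $d-2$ disks attached to $\Sigma$ along one interval each, and one disk attached along two intervals. The last disk is the handle, and $c(s)$ meets it in its core.
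\end{proof}

\begin{lemma}\label{lemma: supply}
Let $\rho$ be a coloring, $w$ a marked point, and $h\in C$. There is a stabilization whose last marked point has color $h$ and is joined to $w$ by a path of new stabilizing arcs.
\end{lemma}

\begin{proof}
Let $g_0$ be the color of $w$. The colors of the marked points are involutions that generate $G$. So $h=g_r\cdots g_1g_0g_1\cdots g_r$, where each $g_i$ is the color of a marked point $w_i$. Put $h_i=g_i\cdots g_1g_0g_1\cdots g_i$.

Stabilize along the vertical tail of $w$ to obtain a point $Q_0$ of color $h_0=g_0$. Suppose that the last point $Q_{i-1}$ has color $h_{i-1}$. Stabilize along the vertical tail of $w_i$, obtaining a point $R_i$ of color $g_i$. Then stabilize along the tail which starts to the right of $R_i$, passes over $R_i$, and ends at $Q_{i-1}$. The new point $Q_i$ has color $g_ih_{i-1}g_i=h_i$. The required path is $w,Q_0,\dots,Q_r$.
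\end{proof}

The next lemma applies a covering move to one end of an arc, and records its effect on an arbitrary coloring.

\begin{lemma}\label{lemma: move}
Let $a$ be an oriented arc of color $[g,g']$. Let $h\in C$ and $k\in\{2,3\}$, and let $w$ be a marked point. After a stabilization there is an arc $a'$ of color $[g,(hg')^kg']$ with the following properties.
\begin{enumerate}
\item It has the same initial point as $a$. If $k=2$ it has the same terminal point. If $k=3$ its terminal point is a new point, joined to $w$ by a path of new stabilizing arcs.
\item Suppose that $\phi:G\to\Es_d$ is a homomorphism with $\phi\circ\rho$ simple, that $\phi(g)=\phi(g')$, and that $\phi(hg')$ has order $k$. Then $a'$ has type $1$ for $\phi\circ\rho$, and $c(a')=c(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ run from $u$ to $v$. Choose a tail $\gamma$ which meets $a$ only at its endpoint $v$, and put $y_2=\mu_\gamma$. Orient $a\cup\gamma$ from $u$ to the bottom edge and push it off to its right, keeping $u$ fixed. This gives a tail to $u$, whose meridian we call $y_1$. The pair $(\rho(y_1),\rho(y_2))$ represents the color of $a$. After conjugating $g,g',h$ simultaneously, we may assume that it equals $(g,g')$.

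By Lemma \ref{lemma: supply}, stabilize to obtain a point $Q$ of color $h$ joined to $w$. Put $b=\gamma^Q$ and $y_3=x_Q$. A regular neighborhood of $a\cup b$ is a disk with three marked points, in which $a,b$ are the standard arcs and $y_1,y_2,y_3$ the standard meridians. One of the two braids $\tau_b^{\pm1}$, say $\sigma$, acts by
\[
y_1\mapsto y_1,\qquad y_2\mapsto y_3,\qquad y_3\mapsto y_3^{-1}y_2y_3 .
\]
Put $a'=\sigma^k(a)$. Its meridians are $y_1$ and $\sigma_*^k(y_2)$. Since $g'$ and $h$ are involutions, $\rho(\sigma_*^k(y_2))$ equals $hg'h$ for $k=2$ and $hg'hg'h$ for $k=3$. This is the asserted color. Property (1) holds because $\sigma$ exchanges $v$ and $Q$. In the situation of (2), the arc $b$ has type $k$ for $\phi\circ\rho$. So $\sigma^k$ lifts to the trivial class, and Lemma \ref{lemma: types} applies.
\end{proof}

We now consider several colorings at once.

\begin{definition}
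Finitely many colorings $\rho_i:\pi\to G_i$ $(i\in I)$ of one disk, with classes $C_i$, are \textit{independent} if $C=\prod_iC_i$ is a single conjugacy class of the image $G$ of $\rho=(\rho_i)_{i\in I}$.
\end{definition}

In this case $\rho$ is itself a coloring. Stabilizing $\rho$ stabilizes all the $\rho_i$ along the same tails, and preserves independence. A subfamily of an independent family is independent. We write $g_i$ for the $i$-th coordinate of $g\in G$.

In the next three lemmas, $(\rho_i)_{i\in I}$ is an independent family with $\{1,\dots,N\}\subset I$, and $\rho_1,\dots,\rho_N$ are simple of degrees at least $4$.

\begin{lemma}\label{lemma: recolor}
Let $J\subset\{1,\dots,N\}$, and let $a$ be an arc of color $[g,g']$ which has type $1$ for all $\rho_j$ with $j\in J$. Let $g''\in C$ satisfy $g''_j=g'_j$ for $j\in J$. After a stabilization there is an arc $a'$ of color $[g,g'']$, with the same endpoints as $a$, such that $c_j(a')=c_j(a)$ for $j\in J$.
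\end{lemma}

\begin{proof}
The class $C$ generates $G$, so
\[
g''=h^{(r)}\cdots h^{(1)}g'h^{(1)}\cdots h^{(r)}
\]
for some $h^{(l)}\in C$. For each $j\in J$, replace the $j$-th coordinate of every $h^{(l)}$ by a transposition disjoint from $g'_j$. This is possible because the degree is at least $4$. The new elements lie in $C$, as $C$ is a product, and the equation still holds in every coordinate. Now apply Lemma \ref{lemma: move} with $k=2$ and $h=h^{(1)},\dots,h^{(r)}$ in turn. At each step the hypothesis of part (2) holds for all $j\in J$.
\end{proof}

\begin{lemma}\label{lemma: twist}
Let $j\leq N$, and let $a$ have type $1$ for $\rho_j$. After a stabilization there is a braid which is liftable for $\rho_1,\dots,\rho_N$, and which lifts to $t_{c_j(a)}$ on $\Sigma_j$ and to the trivial class on every other $\Sigma_i$, $1\leq i\leq N$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma: recolor} twice with $J=\{j\}$. We obtain arcs $a'$ and $a''$ with $c_j(a')=c_j(a'')=c_j(a)$, such that $a'$ has type $3$ and $a''$ has type $2$ for each of the other $\rho_i$, $1\leq i\leq N$. By Lemma \ref{lemma: types}, the braid $\tau_{a'}^{3}\tau_{a''}^{-2}$ has the required lifts.
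\end{proof}

\begin{lemma}\label{lemma: merge}
For $j=1,\dots,N$, let $a_j$ be an arc of type $1$ for $\rho_j$. After a stabilization there is a single arc $a$, of type $1$ for $\rho_1,\dots,\rho_N$, with $c_j(a)=c_j(a_j)$ for every $j$.
\end{lemma}

\begin{proof}
Choose tails $\gamma_j$ such that $\gamma_j$ ends at an endpoint of $a_j$ and is otherwise disjoint from $a_j$. By Lemma \ref{lemma: supply}, stabilize so that the last point $Q$ has a color $h$ with $h_j=\rho_j(\mu_{\gamma_j})$ for $j=1,\dots,N$. Stabilize once more, along the vertical tail of $Q$. Let $a_0$ be the horizontal segment from $Q$ to the new point. It has type $1$ for every $\rho_j$.

The arcs $a_j,\gamma_j^Q,a_0$ form an embedded chain, and all three have type $1$ for $\rho_j$. Their half-twists generate a copy of $B_4$, so some word $W_j$ in these half-twists carries $a_0$ to $a_j$. The lift $H_j$ of $W_j$ to $\Sigma_j$ carries $c_j(a_0)$ to $c_j(a_j)$.

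Replace the letters of $W_j$ by the braids of Lemma \ref{lemma: twist}. After a stabilization this gives a braid $\beta_j$ which lifts to $H_j$ on $\Sigma_j$ and trivially on the other $\Sigma_i$, $1\leq i\leq N$. Then $a=\beta_1\cdots\beta_N(a_0)$ is the desired arc.
\end{proof}

To produce independent families, call simple colorings $\rho_1,\dots,\rho_N$ of $D_m$, of degrees $d_1,\dots,d_N$, \textit{full} if every element of $T_{d_1}\times\dots\times T_{d_N}$ equals $(\rho_1(x_k),\dots,\rho_N(x_k))$ for some $k$.

\begin{lemma}\label{lemma: full}
Simple colorings $\rho_j$ of disks $D_{m_j}$ $(1\leq j\leq N)$ can be stabilized separately to full colorings of one disk $D_m$, with $m$ as large as we please.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: supply}, arrange that for each $j$ every transposition is the $\rho_j$-color of a marked point. Stabilize further so that the $m_j$ are equal and large. Then, for each tuple $(t_1,\dots,t_N)$ of transpositions in turn, stabilize every $\rho_j$ once, along the vertical tail of a point of color $t_j$.
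\end{proof}

We must also control the colorings that we do not want. A transitive group generated by $m$ transpositions has degree at most $m+1$, so $D_m$ has finitely many simple colorings. Those of degree $3$ all come from the universal Fox coloring $\rho_0$, which we now describe.

Let $\mathbb A\subset\F_3^m$ be the affine hyperplane of vectors with coordinate sum $1$. It contains the basis vectors $e_1,\dots,e_m$. For $p\in\mathbb A$ let $r_p$ be the involution $x\mapsto 2p-x$ of $\mathbb A$. Define $\rho_0(x_k)=r_{e_k}$. Words of even length map onto the group of translations of $\mathbb A$, and this group acts transitively by conjugation on $C_0=\{r_p\}$. So $\rho_0$ is a coloring.

Identify $\Es_3$ with the affine group of $\F_3$, so that transpositions are reflections. Given a simple coloring $\rho'$ of degree $3$, let $\lambda:\mathbb A\to\F_3$ be the affine function which sends $e_k$ to the fixed point of $\rho'(x_k)$. Then $\lambda$ is nonconstant, and
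\begin{equation}\label{eq: fox}
\rho'=\phi\circ\rho_0,\quad\text{where $\phi(r_p)$ is the reflection fixing $\lambda(p)$.}
\end{equation}

\begin{lemma}\label{lemma: independent}
Let $\rho_1,\dots,\rho_N$ be full colorings of $D_m$ of degrees at least $4$. Let $\rho_{N+1},\dots,\rho_M$ represent the conjugacy classes of simple colorings of $D_m$ of degree at least $5$ other than those of $\rho_1,\dots,\rho_N$. Then $\rho_1,\dots,\rho_M$ are mutually non-conjugate and independent. If $\rho_1,\dots,\rho_N$ have degrees at least $5$, then $\rho_0,\rho_1,\dots,\rho_M$ are independent.
\end{lemma}

\begin{proof}
Let $d_i$ be the degree of $\rho_i$, and let $\pi^+\subset\pi$ be the subgroup of words of even length. For $i\geq1$ it contains $\ker\rho_i$, and $\rho_i(\pi^+)$ is the alternating group $\Alt_{d_i}$.

Multiplying two tuples of transpositions that differ in only one coordinate, we see from fullness that $\pi^+$ maps onto $\prod_{j\leq N}\Alt_{d_j}$. In particular $\rho_1,\dots,\rho_N$ are mutually non-conjugate, and hence so are $\rho_1,\dots,\rho_M$. Two simple colorings with the same kernel differ by an automorphism of a symmetric group which preserves transpositions, and such an automorphism is inner. So the kernels of $\rho_1,\dots,\rho_M$ are distinct.

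Hall's lemma \cite{Ha} says that finitely many surjections onto finite nonabelian simple groups, with distinct kernels, combine to a surjection onto the product. Thus $\pi^+$ maps onto $H=\prod_{d_i\geq5}\Alt_{d_i}$. For the first assertion let $R$ be the product of the groups $\Alt_{d_j}$ with $d_j=4$. For the second let $R$ be the translation group of $\mathbb A$. In both cases $\pi^+$ maps onto $R$. As $H$ is perfect and $R$ is solvable, they have no common nontrivial quotient. By Goursat's lemma, $\pi^+$ maps onto $H\times R$. This group acts transitively by conjugation on $\prod_iC_i$, which proves independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By (\ref{eq: euler}), (b) implies (a). Assume (a).

\textit{Step 1: a common disk.}
By Theorem \ref{thm: GP}, each $(X_j,J_j)$ is deformation equivalent to the total space of a PALF. After stabilizing, its fiber has positive genus and connected boundary, so its vanishing cycles are nonseparating. By Theorem \ref{thm: LP}, this PALF is given by a simple coloring $\rho_j$ of degree $d_j$ and a sequence $A_j$ of arcs of type $1$.

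Apply Lemma \ref{lemma: full}, appending to each $A_j$ the stabilizing arcs of $\rho_j$. By Lemma \ref{lemma: hopf}, this stabilizes the PALFs. We now have full colorings $\rho_1,\dots,\rho_N$ of one disk $D_m$, and we take $m$ larger than the number of components of $F$. If $A_j$ has $n_j$ arcs, then $\chi(X_j)=d_j-m+n_j$. So by (a), all $n_j$ are equal to
\[
n=m-\chi(F)\geq1 .
\]
Write $(\Sigma_j;c_{1,j},\dots,c_{n,j})$ for the $j$-th PALF.

Take $\rho_{N+1},\dots,\rho_M$ as in Lemma \ref{lemma: independent}. Let $I=\{0,1,\dots,M\}$ if the hypotheses of property (2) hold, and let $I=\{1,\dots,M\}$ otherwise. From now on every stabilization is a stabilization of $\rho=(\rho_i)_{i\in I}$.

\textit{Step 2: common arcs.}
For each $i\leq n$, apply Lemma \ref{lemma: merge} to the $i$-th arcs of $A_1,\dots,A_N$. We obtain arcs $a_1,\dots,a_n$, of type $1$ for $\rho_1,\dots,\rho_N$, with
\begin{equation}\label{eq: cycles}
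c_j(a_i)=c_{i,j}\qquad(1\leq i\leq n,\ 1\leq j\leq N).
\end{equation}
The next two steps modify these arcs while preserving (\ref{eq: cycles}).

\textit{Step 3: the endpoints.}
Choose a ribbon graph $\Gamma$ with $m$ vertices whose thickening is $F$. For instance, take a spine with one vertex in each component and add pendant edges. It has $m-\chi(F)=n$ edges. Label its vertices by $P_1,\dots,P_m$, and match its edges with $a_1,\dots,a_n$. This matches its $2n$ half-edges with the ends of the arcs. List the half-edges so that those at any one vertex appear in their cyclic order.

Go through this list. Suppose that the current half-edge is at the vertex $w$ and corresponds to an end of $a_i$. Orient $a_i$ towards that end, and let $[g,g']$ be its color. Choose $h\in C$ such that $h_jg'_j$ has order $3$ for $j=1,\dots,N$. Replace $a_i$ by the arc given by Lemma \ref{lemma: move} for $k=3$, $h$ and $w$. This preserves (\ref{eq: cycles}). The chosen end now lies at a new point, joined to $w$ by a path of new stabilizing arcs.

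\textit{Step 4: the unwanted colorings.}
Apply Lemma \ref{lemma: recolor} with $J=\{1,\dots,N\}$. It preserves endpoints and (\ref{eq: cycles}), and it lets us choose the remaining coordinates of the terminal color freely. In this way we arrange the following.
\begin{itemize}
\item[(i)] The arc $a_1$ has type different from $1$ for each of $\rho_{N+1},\dots,\rho_M$.
\item[(ii)] If $0\in I$, then for $i=1,\dots,m-1$ the $\rho_0$-color of $a_i$ is represented by a pair $(r_p,r_q)$ with $q-p=e_{i+1}-e_i$.
\end{itemize}
There are enough arcs for (ii), since $n=m-\chi(F)\geq m-1$ in that case. The two conditions on $a_1$ involve different coordinates, so they can be imposed together.

\textit{Step 5: the surface.}
Let $s_1,\dots,s_t$ be all the stabilizing arcs introduced in Steps 2--4, in the order of their creation. Define
\[
S=S(a_1,\dots,a_n,s_1,\dots,s_t).
\]
All these arcs have type $1$ for $\rho_1,\dots,\rho_N$. So we obtain simple coverings $p_1,\dots,p_N$ branched along $S$, of degrees $d_1,\dots,d_N$. They are mutually non-isomorphic by Lemma \ref{lemma: independent}.

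By Theorem \ref{thm: LP} and (\ref{eq: cycles}), the PALF of $p_j$ has vanishing cycles
\[
c_{1,j},\dots,c_{n,j},\ c_j(s_1),\dots,c_j(s_t).
\]
The first $n$ of them lie in the fiber $\Sigma_j$ of Step 1. By Lemma \ref{lemma: hopf}, this PALF is therefore an iterated stabilization of $(\Sigma_j;c_{1,j},\dots,c_{n,j})$. By Theorem \ref{thm: GP}, its total space is deformation equivalent to $(X_j,J_j)$. We use such an equivalence to identify it with $X_j$.

Next consider the ribbon graph of $S$. The edges $s_l$ form a forest of $m$ trees rooted at $P_1,\dots,P_m$. The $2n$ paths of Step 3 lead from the roots to the ends of the $a_i$, and they are disjoint except at the roots. At each root they leave in the order in which they were created, which is the cyclic order of $\Gamma$. Delete the edges $s_l$ that are not on these paths, in reverse order of creation. Each is a pendant edge when it is deleted, so the thickening does not change. What remains is a subdivision of the ribbon graph $\Gamma$. Hence $S$ is diffeomorphic to $F$, and (b) is proved.

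Finally, let $\rho'$ be a simple coloring of the final disk for which all the $a_i$ and $s_l$ have type $1$. The conditions on the $s_l$ say that $\rho'$ is obtained from its restriction to $D_m$ by our sequence of stabilizations. In particular this restriction is a simple coloring of the same degree.

If the degree is at least $5$, then $\rho'$ is conjugate to some $\rho_i$ with $1\leq i\leq M$, and (i) forces $i\leq N$. This proves property (1).

Suppose that $0\in I$ and that the degree is $3$. Then $\rho'$ has the form (\ref{eq: fox}), on $D_m$ and hence on the final disk. By (ii), $\lambda(e_{i+1})=\lambda(e_i)$ for all $i<m$. So $\lambda$ is constant, a contradiction. A covering of degree $4$ would have a resolvent of degree $3$, so it cannot exist either. This proves property (2).
\end{proof}

\begin{remark}\label{rem: necessary}
Both hypotheses in property (2) are needed. If some $d_j=4$, then the resolvent of $p_j$ has degree $3$. If $\chi(S)=m-n\geq2$, then the $n$ arcs impose at most $m-2$ linear conditions on the $m$-dimensional space of affine functions $\lambda$. So a nonconstant solution exists, and it gives a simple covering of degree $3$.
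\end{remark}

\begin{proof}[Proof of Proposition \ref{prop: sharp}]
Put $\ell=3$ if $d=3$, and $\ell=2$ if $d=4$. Let $\Pi=\pi_1(D^4-S)$, let $\rho:\Pi\to\Es_d$ be the monodromy of $p$, and let $E=\F_\ell^d$ be the permutation module, with basis $v_1,\dots,v_d$. For a meridian $x$ with $\rho(x)=(\alpha\ \beta)$, let $L_x$ be the line spanned by $v_\alpha-v_\beta$. Note that $L_x=(1-x)E$.

By Shapiro's lemma, $H^1(\Pi;E)=H^1(X-p^{-1}(S);\F_\ell)$. The subspace $H^1(X;\F_\ell)$ consists of the classes that vanish on the meridians of $p^{-1}(S)$. For a cocycle $z$, this says that $z(x)$ has zero coordinates outside $\{\alpha,\beta\}$ and that its two remaining coordinates have sum zero. In other words, $z(x)\in L_x$ for every meridian $x$. Let $Z$ be the space of such cocycles. The coboundaries form a subspace of dimension $d-1$, so
\[
\dim Z=r+d-1 .
\]
The condition $z(x)\in L_x$ is invariant under conjugation of $x$, because
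\begin{equation}\label{eq: cocycle}
z(wxw^{-1})=wz(x)+(1-wxw^{-1})z(w).
\end{equation}

Meridians generate $\Pi$, so cocycles in $Z$ take values in the submodule $E_0$ of vectors with coordinate sum zero. Let $V=E_0/\langle v_1+\dots+v_d\rangle$. As an $\Es_d$-module, $V$ is the normal subgroup $\Alt_3$ if $d=3$, and the normal Klein four-group if $d=4$. The line $L_x$ injects into $V$. Its image is exactly the set of $v\in V$ for which $v\rho(x)$ is a transposition.

Let $\mathcal R$ be the set of homomorphisms $\rho':\Pi\to\Es_d$ that send meridians to transpositions and agree with $\rho$ modulo $V$. Reducing $z\in Z$ to a cocycle $\bar z$ with values in $V$, we get an injection $Z\to\mathcal R$, $z\mapsto\bar z\rho$. We claim that it is onto. Given $\rho'=\bar z\rho\in\mathcal R$, lift each $\bar z(x_k)$ to $L_{x_k}$. This defines a cocycle $z$ on the free group $\pi$. Each defining relation of $\Pi$ has the form $y=y'$, where $y,y'$ are conjugates of generators. By (\ref{eq: cocycle}), $z(y)$ and $z(y')$ both lie in $L_y=L_{y'}$. They have the same image in $V$, so they are equal. Hence $z$ descends to $\Pi$, and $|\mathcal R|=\ell^{\,r+d-1}$.

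If $d=3$, then $\mathcal R$ contains every homomorphism that sends meridians to transpositions. Three of them are not surjective, and $\Es_3$ acts freely by conjugation on the others. This gives $(3^{r+2}-3)/6$ classes.

If $d=4$, each covering with the same resolvent as $p$ is represented in $\mathcal R$. An element of $\mathcal R$ that is not surjective has as its image one of the four point stabilizers, and there is exactly one such element for each stabilizer. Since $\Es_4/V$ has trivial center, two elements of $\mathcal R$ can be conjugate only by an element of $V$. The group $V$ acts freely on the surjective elements. This gives $(2^{r+3}-4)/4$ classes.
\end{proof}

In degree three there are no disjoint transpositions, so Lemma \ref{lemma: recolor} is not available. Instead we give a direct construction. It uses the planar fibrations on $E(-2N)$ from \cite{PV, Ob}.

\begin{proof}[Proof of Theorem \ref{thm: three}]
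Put $k=2N-2$. In $D_{2k+2}$, let $b_i$ be the segment from $P_{2i}$ to $P_{2i+1}$, for $1\leq i\leq k$. Let $a$ and $a'$ be the arcs from $P_1$ to $P_{2k+2}$ which pass below and above all the other marked points, respectively. They bound a bigon containing the $b_i$. Let $S=S(a,a',b_1,\dots,b_k)$.

For $u=0,\dots,N-1$, give $P_1$ and $P_{2k+2}$ the color $(1\ 2)$. Give both endpoints of $b_i$ the color $(1\ 3)$ if $i\leq u$, and $(2\ 3)$ if $i>u$. All $k+2$ arcs have type $1$, so we obtain a $3$-fold simple cover $Y_u$ branched along $S$.

Its fiber $\Sigma$ consists of three sheets. Sheets $1$ and $2$ are cross-joined along $a$. Sheet $3$ is cross-joined along $b_i$ to sheet $1$ if $i\leq u$, and to sheet $2$ otherwise. The union $\Sigma'$ of sheets $1$ and $2$ is an annulus with $k$ holes $H_1,\dots,H_k$, where $H_i$ is bounded by $c(b_i)$. Sheet $3$ is a disk with $k$ holes, glued to $\Sigma'$ along these curves. So $\Sigma$ is obtained from $\Sigma'$ by attaching $k-1$ one-handles, and all the vanishing cycles lie in $\Sigma'$.

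Draw $\Sigma'$ in the plane, with the boundary of sheet $2$ outside and the boundary of sheet $1$ as a further hole $H_0$. The curves $c(a)$ and $c(a')$ cross exactly twice, over $P_1$ and $P_{2k+2}$, so we may draw them as two overlapping circles. The overlap contains $H_0$. The two crescents are the parts of sheets $1$ and $2$ over the bigon. Thus $c(a)$ encloses $H_0,H_1,\dots,H_u$, and $c(a')$ encloses $H_0,H_{u+1},\dots,H_k$.

The PALF with fiber $\Sigma'$ and these vanishing cycles has a Kirby diagram with a dotted circle for each hole, and with the vanishing cycles in parallel planes, each with framing $-1$. For $i\geq1$, the dotted circle of $H_i$ has $c(b_i)$ as a meridian, and exactly one other strand passes through it. Cancelling this pair lowers the framing of that strand by one. We are left with two parallel meridians of the dotted circle of $H_0$, with framings $-1-u$ and $-1-(k-u)$. One more cancellation gives an unknot with framing $-(k+2)=-2N$. The extra handles of $\Sigma$ contribute $k-1$ one-handles to the total space. This proves (1).

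Orient the vanishing cycles counterclockwise and regard them as $2$-chains. Then $H_2(Y_u;\Z)\cong\Z$ is generated by
\[
Z_u=c(a)-\sum_{i\leq u}c(b_i)-c(a')+\sum_{i>u}c(b_i).
\]
The first Chern class is represented by the cochain of rotation numbers of the vanishing cycles, taken with respect to a trivialization of $T\Sigma$ (see \cite[Proposition 2.3]{Go} and \cite[Section 3]{EO}). Extend the planar trivialization of $T\Sigma'$ over the one-handles. Every vanishing cycle then has rotation number $1$, so
\[
|\langle c_1(Y_u),Z_u\rangle|=k-2u .
\]
These $N$ numbers are distinct, which proves the first assertion of (2).

The restriction of $c_1(Y_u)$ to the boundary is torsion, and $c_1(Y_u)^2=-(k-2u)^2/2N$. So Gompf's invariant $c_1^2-2\chi-3\sigma$ of the boundary contact structure \cite{Go} takes $N$ distinct values. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: transverse}]
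By Section \ref{section: OB} and Theorem \ref{thm: LP}, each $\xi_j$ is supported by an open book $(\Sigma_j,\varphi_j)$ of the following kind. The page is the cover given by a simple coloring $\rho_j$ of degree $d_j$, and $\varphi_j$ is a product of twists $t_{c_j(a)}^{\pm1}$, where the arcs $a$ have type $1$ for $\rho_j$. By Lemma \ref{lemma: hopf}, this remains true if we stabilize $\rho_j$ and make the corresponding positive stabilization of the open book. So by Lemmas \ref{lemma: full} and \ref{lemma: independent}, we may assume that $\rho_1,\dots,\rho_N$ are independent, mutually non-conjugate colorings of one disk.

Apply Lemma \ref{lemma: twist} to every factor of every $\varphi_j$. After a stabilization of $\rho=(\rho_j)$, with stabilizing arcs $s_1,\dots,s_t$, we obtain one braid $\beta_0$ whose $j$-th lift is $\varphi_j$ extended by the identity. Put
\[
\beta=\beta_0\tau_{s_1}\cdots\tau_{s_t}.
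\]
Its $j$-th lift is the monodromy of an iterated positive stabilization of $(\Sigma_j,\varphi_j)$. Hence the closure of $\beta$ is a transverse link with all the required coverings.

It remains to make this link a knot. Suppose that marked points $v$ and $w$ lie on different components, and let $g$ be the color of $v$. Choose $h\in C$ such that every $h_jg_j$ has order $3$. By Lemma \ref{lemma: supply}, stabilize to obtain a point $Q$ of color $h$ joined to $w$ by new stabilizing arcs, and multiply $\beta$ by the half-twists along all the new stabilizing arcs, in order. These are positive Markov stabilizations. They preserve the number of components and the contact manifolds upstairs, and $Q$ lies on the component of $w$.

Let $\gamma$ be the vertical tail of $v$. The arc $b=\gamma^Q$ has type $3$ for every $\rho_j$. So multiplying $\beta$ by $\tau_b^3$ changes none of its lifts, while it joins the components of $v$ and $w$. After finitely many repetitions the closure of $\beta$ is a knot $K$.
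\end{proof}

\end{document}
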